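\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\myparagraph}[1]{\bigskip\noindent\textbf{#1}}

\title{Largest similar copies of a fixed polygon in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed convex polygon $P$, we show how to find a largest similar copy of $P$ in a polygonal domain of size $n$ in $O(n^{17/10+\eps})$ expected time. The algorithms developed for this problem since 1989 need at least quadratic time, even when $P$ is a square or an equilateral triangle. Within the same bound we decide whether a congruent copy of a fixed nonconvex polygon in general position fits in the domain, improving on $O(n^3\log n)$. We also show that finding a largest equilateral triangle in a star-shaped $n$-gon is at least as hard as finding a minimum-weight triangle in a graph with $n$ edges, so a near-linear algorithm is unlikely.
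\end{abstract}

\section{Introduction}
How large a copy of a given shape can be cut from a piece of material with holes, if the shape may be translated, rotated and scaled? For polygonal material with $n$ vertices, all known solutions take roughly $n^2$ time or more. We show that no fixed convex polygon requires quadratic time.

\myparagraph{Polygon placement.}
Let $P$ be a convex $k$-gon and $Q$ a polygonal domain of size $n$, and let $\lambda_s$ denote the near-linear Davenport--Schinzel functions. Chew and Kedem~\cite{CK}, in work first presented in 1989, maintain a Delaunay triangulation of $Q$ while $P$ rotates. They find a largest similar copy in $O(k^4n\lambda_3(n)\log n)$ time. Sharir and Toledo~\cite{ST} and Agarwal, Aronov and Sharir~\cite{AAS99} combine parametric search with a construction of all free rigid placements. The latter algorithm takes $O(k^2n^2\operatorname{polylog}(kn))$ expected time. Eom, Lee and Ahn~\cite{ELA}, whose paper is our starting point, sharpen the analysis of Chew and Kedem to $O(k^2n^2\lambda_4(k)\log n)$. For fixed $P$ this is $O(n^2\log n)$, the best bound we know of.

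Algorithms designed for particular shapes are no faster. Bae and Yoon~\cite{BY} find a largest empty square among points, and Lee, Eom and Ahn~\cite{LEA} a largest triangle of given shape in a simple polygon, both in $O(n^2\log n)$ time. Already for a square there can be $\Omega(n^2)$ critical placements~\cite{BY}, so a faster algorithm cannot visit them all.

Quadratic time has been beaten when $Q$ is convex. For that case Chan and Hair~\cite{CH} improved the $O(kn^2\log n)$ bound of Agarwal, Amenta and Sharir~\cite{AAS98} to $O(k^{O(1/\eps)}n^{1+\eps})$, using monotone pairings between arcs of the convex boundary. For nonconvex $P$, deciding whether a congruent copy fits in $Q$ takes $O(k^3n^3\log(kn))$ time by the algorithm of Avnaim and Boissonnat~\cite{AB}. K\"unnemann and Nusser~\cite{KN} prove conditional lower bounds for nonconvex polygons that are part of the input.

\myparagraph{New results.}
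Throughout, $\eps>0$ is an arbitrarily small constant.
\begin{enumerate}
\item For every fixed convex polygon $P$, a largest similar copy of $P$ in $Q$ can be found exactly in $O(n^{17/10+\eps})$ expected time (Theorem~\ref{thm:main}). The exponent does not depend on $P$. We assume nothing about the fatness, spread or general position of $Q$.
\item For every fixed simple polygon in general position, the same time suffices to decide whether a congruent copy fits in $Q$ (Theorem~\ref{thm:nonconvex}).
\item Minimum-weight triangle in graphs with $m$ edges reduces to finding a largest equilateral triangle in a star-shaped polygon with $O(m)$ vertices (Theorem~\ref{thm:hard}). Under the triangle conjecture~\cite{AV14}, the near-linear bound of Chan and Hair therefore does not extend even to star-shaped containers.
\end{enumerate}
Our constants depend on the shape of $P$, and we do not improve the earlier bounds when $P$ is part of the input. Under the 4-AP hypothesis, such a dependence is necessary even for rectangles (Proposition~\ref{prop:thin}). We do not determine the optimal exponent: the reduction suggests a barrier near $3/2$, and the algorithm achieves $17/10$.

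\myparagraph{Overview of techniques.}
Fix the scale, so that placements form a three-dimensional space. Near a given placement, feasibility splits into one condition for each corner of $P$. A rotation about a vertex does not move that vertex, and a translation along an edge does not move the line of that edge. A small feature of $Q$ therefore matters only inside a thin tube of placements, and these tubes run in at most $2k$ directions.
\begin{enumerate}
\item Two families of $n$ tubes can meet in $n^2$ places. Three families in independent directions meet in only about $n^{3/2}$ places. For straight tubes of equal width this is the inequality of Loomis and Whitney~\cite{LW}; see~\cite{BCW} for a nonlinear form. We prove a version for curved tubes of widely different widths, with no dependence on the ratio of the widths.
\item We refine the corners simultaneously, and stop as soon as the unresolved tubes have at most two directions or all come from edges. This leaves about $n^{3/2}$ queries, each comparing one corner with a region of constant complexity.
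\item A query is decided by predicates on four contacts at a time. This lets us answer all queries by off-line semialgebraic range searching.
\end{enumerate}
Several ingredients are borrowed. Refining space until only a simple interaction remains is in the spirit of Overmars and Yap~\cite{OY}. We approximate convex chains as Dobkin and Kirkpatrick~\cite{DK} do. Chan and Hair~\cite{CH} also finish by range searching. Our range searching uses the partitions of Matou\v{s}ek and Pat\'akov\'a~\cite{MP} in the multilevel manner of~\cite{AAEKS}, and we optimize by parametric search~\cite{Meg}.

\section{Preliminary}
The obstacles form a set $S$ of $n$ points and segments that meet only at common endpoints. The points and the endpoints are the \emph{vertices} of $S$. The domain $Q$ is a nonempty union of bounded components of the complement of the obstacles. A copy of $P$ is \emph{feasible} if its interior lies in $Q$, and $\delta^*$ is the largest scale of a feasible copy. Reflections can be handled by a second run.

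We use the real RAM with roots of polynomials of constant degree. Constants may depend on $P$, and $\tO$ hides a factor $\log^{O(1)}n$. Until Section~\ref{sec:nonconvex}, $P$ is convex, with vertices $v_1,\dots,v_k$ of which no three are collinear. It contains the origin in its interior and lies within distance $1/2$ of it. We fix a sufficiently small $\eta>0$ depending only on $P$. The constants in terms $O(\eta)$ do not depend on $\eta$.

\subsection{Axes and cells}
Let $\Omega=[-\eta,\eta]^3$ and $\delta\in[1,1+\eta]$. A \emph{placement} $\xi=(t,\theta)\in\Omega$ gives the copy $P_\xi=t+\delta R_\theta P$, where $R_\theta$ is the rotation by $\theta$. The \emph{elements} of $P$ are its vertices and edges. Each element $a$ has a map $\pi_a:\Omega\to\R^2$.

For a vertex $v$, let $\pi_v(\xi)=t+\delta R_\theta v$. For an edge $e$ whose line has distance $d_e$ from the origin, rotate the coordinates so that the outer normal of $e$ points up. In this \emph{frame of $e$}, the placed edge lies on the line $y=sx+b$ with
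\[
s=\tan\theta,\qquad b=t_y-st_x+\delta d_e\sqrt{1+s^2},
\]
and we let $\pi_e(\xi)=(s,b)$. Let $A_a$ be the derivative of $\pi_a$ at $\xi=0$, $\delta=1$. It has rank two, and for $\xi,\xi'\in\Omega$,
\begin{equation}\label{eq:lin}
|\pi_a(\xi)-\pi_a(\xi')-A_a(\xi-\xi')|\le O(\eta)\,|\xi-\xi'|.
\end{equation}
The line $\Lambda_a=\ker A_a$ is the \emph{axis} of $a$.

\begin{lemma}\label{lem:axes}
Two elements have the same axis only if they are parallel edges. If three distinct axes lie in a plane, then they belong either to three edges, or to two vertices $v,v'$ and an edge perpendicular to $vv'$.
\end{lemma}
\begin{proof}
The axis $\Lambda_v$ is spanned by $(-R_{\pi/2}v,1)$, and $\Lambda_e$ by $(\tau_e,0)$, where $\tau_e$ is the direction of $e$. The claims follow since no three vertices are collinear.
\end{proof}

A \emph{constraint} requires that $t$, or some $\pi_a(\xi)$, lie in a given closed halfplane. It has one of $O(1)$ types and at most two real parameters. A \emph{cell} is a subset of $\Omega$ given by $O(1)$ constraints, which include those defining $\Omega$. Emptiness of a cell can be tested in constant time. The parameters of the constraints we construct never depend on $\delta$.

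\subsection{Polynomial partitions}
A set \emph{crosses} another if it meets it but does not contain it.

\begin{lemma}[Theorems 1.1 and 1.3 of~\cite{MP}]\label{lem:MP}
For each $d\ge2$ there is a constant $c$ with the following property. Given $p$ points in $\R^d$ and a constant $r>1$, one can compute in $O_r(p)$ expected time numbers $r_1,\dots,r_d\in[r,r^c]$ and a partition of the points into at most $r^c$ exceptional points and $O_r(1)$ parts $X_{ij}$, $1\le i\le d$, with $|X_{ij}|\le p/r_i$. Each part comes with a connected semialgebraic set $\Sigma_{ij}\supseteq X_{ij}$ of complexity $O_r(1)$. For each $i$, the zero set of any polynomial of bounded degree crosses $O(r_i^{1-1/d})$ of the $\Sigma_{ij}$, with a constant independent of $r$.
\end{lemma}

\subsection{Local instances}
The \emph{half-edges} at $v_i$ join $v_i$ to the midpoints of its two edges. A \emph{local instance} consists of sets $S_1,\dots,S_k$ of points and noncrossing segments. The set $S_i$ lies within distance $O(\eta)$ of the half-edges at $v_i$, and near the midpoint of the edge $v_iv_{i+1}$ its perpendicular bisector weakly separates $S_i$ from $S_{i+1}$. The \emph{wedge} of a convex polygon at a vertex is the intersection of the open inner halfplanes of the two incident edges. Let
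\[
F_i=\{\xi\in\Omega:\text{the wedge of $P_\xi$ at its $i$th vertex misses $S_i$}\}.
\]

\begin{lemma}\label{lem:local}
In $O(n\log n)$ time we can rescale $Q$ so that $1\le\delta^*<1+\eta$ and construct $O(n)$ local instances of total size $O(n)$, each in its own coordinate system, with the following properties for all $\delta\in[1,1+\eta]$. Every placement in $\bigcap_iF_i$ gives a feasible copy. If $\delta\le\delta^*$, then $\bigcap_iF_i\ne\emptyset$ in some local instance.
\end{lemma}
\begin{proof}
A largest copy of fixed orientation can be found in $O(n\log n)$ time~\cite{For,LS}. Since $R_\theta P\subseteq(1+O(|\theta|))P$, trying $O(1/\eta)$ orientations gives the rescaling.

\emph{Some optimal copy is within distance $O(1)$ of a vertex of $S$.} Suppose an optimal copy touches no vertex and at most two segments. Then it touches two parallel segments on opposite sides, since otherwise it could be moved clear and enlarged. Slide it along them until it touches a vertex or a third segment. If it touches three segments and no vertex, two of the three supporting lines have outer normals at angle at most $2\pi/3$. These lines coincide or meet within distance $O(1)$ of the copy. The two segments neither cross nor overlap, so one of them ends within distance $O(1)$.

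Cover the vertices by interior-disjoint unit squares, greedily after sorting, and put a grid of constant size around each square. This gives $O(n)$ points, $O(1)$ in any unit disk, one of which is within $\eta$ of the reference point of an optimal copy. Keep the grid points that lie in $Q$.

\emph{Selecting obstacles.} For a segment longer than $40$, its two end pieces of length $20$ are its \emph{tips}. Its \emph{core} is what remains after removing length $10$ at each end. Every other obstacle is its own tip. For a grid point $o$, let $S(o)$ contain the obstacles with a tip within distance $1$ of $o$, and the segments whose cores are hit first by the four axis-parallel rays from $o$. These sets have total size $O(n)$. Orthogonal range reporting and plane sweeps find them in $O(n\log n)$ time.

Let $X\ni o$ be an open convex subset of the unit disk about $o$ that misses $S(o)$. We claim that it misses $S$. Otherwise it contains a point $y$ of a segment $e\notin S(o)$, more than $20$ from both ends of $e$. One of the four rays meets the core of $e$ at a point $y'$ with $|oy'|\le\sqrt2$. Hence the core of some $e'\in S(o)$ meets $oy'$. The segment $e'$ extends by $10$ on both sides of that point and cannot meet $yy'$. So it meets $oy\subset X$, a contradiction.

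\emph{Splitting into corners.} We form one instance for each $o$ and each of $O(1/\eta)$ equally spaced orientations, taking $o$ as the origin and the orientation as $\theta=0$. Move the edges of $P$ inward and outward by $O(\eta)$ to get polygons with $P^-\subset\operatorname{int}P_\xi\subset P^+$ for all $\xi$ and $\delta$. Discard the instance if $S(o)$ meets $P^-$. Otherwise cut the ring $P^+\setminus P^-$ perpendicularly at the midpoint of each edge, and let $S_i$ be the part of $S(o)$ in the closed piece containing $v_i$. In that piece, $\operatorname{int}P_\xi$ coincides with its $i$th wedge. So $P_\xi$ is feasible exactly when $\xi\in\bigcap_iF_i$. For $\delta\le\delta^*$, shrink the optimal copy about its reference point.
\end{proof}

From now on we treat one local instance, and $n$ denotes its size.

\subsection{A hierarchy for one corner}
Fix $i$, and take coordinates with origin $v_i$ in which the bisector of the wedge of $P$ points down. For a placement $\xi$ let $z=\pi_{v_i}(\xi)$. The placed wedge is
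\[
\{p:\varphi^+(p)<\varphi^+(z),\ \varphi^-(p)<\varphi^-(z)\},\qquad \varphi^\pm(x,y)=y\pm\gamma^\pm(\theta)\,x,
\]
where $\gamma^\pm$ are monotone functions with values in $(0,\Gamma)$ for a constant $\Gamma$. For a set $X$, let $\varphi^\pm(X)$ be the minimum of $\varphi^\pm$ on $X$, or $\infty$ if $X$ is empty.

The wedge is closed under downward translation, so we replace $S_i$ by the closure of its lower envelope. The $x$-coordinates of its vertices cut $[-2,2]$ into $O(n)$ closed elementary intervals. We subdivide the envelope so that each segment spans one of them, and build a balanced binary tree on these intervals.

For an interval $J$ of the tree, let $S_J$ be the part of $S_i$ over $J$, and $y_J$ its least height. Let $V_J^+$ and $V_J^-$ be the sets of vertices strictly to the right and to the left of $J$. When $z_x\in J$, we have $\xi\in F_i$ if and only if the wedge misses $S_J$ and the two \emph{hull conditions} $\varphi^\pm(z)\le\varphi^\pm(V_J^\pm)$ hold. Define
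\[
I(J)=\{\theta\in[-\eta,\eta]:\ \varphi^+(S_J)<\varphi^+(V_J^+),\ \varphi^-(S_J)<\varphi^-(V_J^-)\}.
\]
Each difference $\varphi^\pm(S_J)-\varphi^\pm(V_J^\pm)$ is monotone in $\theta$, so $I(J)$ is an interval. We write $\bar I(J)$ for its closure. If $J'\subset J$, then $I(J')\subseteq I(J)$.

\begin{lemma}\label{lem:corner}
\begin{enumerate}
\item[(a)] If $z_x\in J$ and $\theta\notin I(J)$, then $\xi\in F_i$ if and only if the hull conditions hold.
\item[(b)] Let $z_x\in J$ and $\theta\in\bar I(J)$. If $z_y\le y_J-\Gamma|J|$, then $\xi\in F_i$. If $z_y>y_J+\Gamma|J|$, then $\xi\notin F_i$.
\item[(c)] The number of times the vertex attaining $\varphi^\pm(V_J^\pm)$ changes in $I(J)$, summed over the intervals $J$ of one level, is $O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) One of the hull conditions implies that the wedge misses $S_J$.

(b) In the first case $\varphi^\pm(z)\le\varphi^\pm(S_J)\le\varphi^\pm(V_J^\pm)$. In the second, a lowest point of $S_J$ lies in the wedge.

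(c) Charge a change for $V_J^+$ at angle $\theta$ to the leftmost minimizing vertex $p$. The level line of $\varphi^+$ through $p$ is the lower tangent from $p$ to the vertices on its right, so $p$ determines $\theta$. Suppose $p$ is also charged by an interval $J'$ strictly to the right of $J$. The vertices of $S_{J'}$ belong to $V_J^+$, so $\varphi^+(S_{J'})\ge\varphi^+(p)=\varphi^+(V_{J'}^+)$. This contradicts $\theta\in I(J')$. So $p$ is charged at most twice per level. The case of $V_J^-$ is symmetric.
\end{proof}

We now build a tree $\mathcal T_i$. Each node $u$ has an element $a(u)$, whose axis we call the axis of $u$. It also has a \emph{width} $\ell(u)>0$, a cell $B(u)$, a set $F(u)\subseteq B(u)$, and $O(1)$ \emph{options}. An option is a pair $(K,U)$, where $K\subseteq B(u)$ is a cell and $U$ is a set of at most two children of $u$, each with cell $K$. We arrange that
\begin{equation}\label{eq:options}
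F(u)=\bigcup_{(K,U)}\Big(K\cap\bigcap_{u'\in U}F(u')\Big).
\end{equation}

\myparagraph{Vertex nodes.}
A vertex node $u$ corresponds to an interval $J$. It has element $v_i$, width $|J|$, and $F(u)=B(u)\cap F_i$. The root has $J=[-2,2]$ and cell $\Omega$. For each child interval $J'$ of $J$, the node has the following options. Their cells are obtained by adding constraints to $B(u)\cap\{z_x\in J'\}$, and the first two are omitted if $I(J')$ is empty.
\begin{itemize}
\item Add $\theta\in\bar I(J')$ and $|z_y-y_{J'}|\le\Gamma|J'|$. The set $U$ consists of the vertex node of $J'$.
\item Add $\theta\in\bar I(J')$ and $z_y\le y_{J'}-\Gamma|J'|$. The set $U$ is empty.
\item Restrict $\theta$ to one of the at most two components of $\bar I(J)\setminus I(J')$. The set $U$ has an \emph{edge root} for each nonvacuous hull condition of $J'$.
\end{itemize}
If $J$ is elementary, missing $S_J$ amounts to $O(1)$ constraints. There is then one option, which adds these constraints and has edge roots for the hull conditions of $J$. Lemma~\ref{lem:corner} gives~\eqref{eq:options}. Along a path of vertex nodes the constraints confine $z$ to one box and $\theta$ to one interval, so $O(1)$ of them suffice.

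\myparagraph{Edge nodes.}
In the frame of the corresponding edge $e$, a hull condition reads $b\le h(s)$. Here $h(s)=\min_q(q_y-sq_x)$, over the vertices $q$ of the condition, is concave and piecewise linear. All nodes $u$ in the subtree of its edge root have element $e$, an interval of $s$, and $F(u)=B(u)\cap\{b\le h(s)\}$. The edge root takes its interval from its option and is given width $4$. For the other nodes, the width is the length of the interval.

If $h$ is linear on the interval of $u$, the only option is $(F(u),\emptyset)$. Otherwise split the interval at the median breakpoint. For each half $I$, let $\Delta(I)$ be the triangle bounded by the chord of $h$ over $I$ and the lines of the first and last pieces of $h$ in $I$. It may degenerate to a segment. One option adds $(s,b)\in\Delta(I)$ and has a child with interval $I$. Another requires that $s\in I$ and that $(s,b)$ lie on or below the chord, and has no child. By concavity,~\eqref{eq:options} holds and the triangles along a path are nested.

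If an edge node has a nonempty cell, the vertices defining $h$ lie within $O(\eta)$ of the half-edge of $e$ at $v_i$. Indeed, they lie near one of the two half-edges, and on the same side of the line $x=z_x=O(\eta)$ as $e$.

\medskip
The \emph{weight} $w(u)$ is the number of nodes in the subtree of $u$. Let $\ell^+(u)$ be the least width of a proper ancestor of $u$, or $\infty$ for the root.

\begin{lemma}\label{lem:tree}
The trees $\mathcal T_i$ have depth $O(\log n)$ and can be built in $\tO(n)$ time, independently of $\delta$. Moreover:
\begin{enumerate}
\item[(a)] $\pi_{a(u)}(B(u))$ has diameter $O(\ell(u))$.
\item[(b)] For any $\lambda>0$, a set of diameter $O(\lambda)$ meets the cells of $O(\log^2n)$ nodes with $\ell^+(u)\ge\lambda$.
\item[(c)] There are $\tO(n/w)$ nodes of weight at least $w$.
\item[(d)] $F(u)$ is a union of $O(w(u))$ cells, which can be listed in $\tO(w(u))$ time.
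\end{enumerate}
\end{lemma}
\begin{proof}
Let $J'$ be a child of $J$. Over $\bar I(J)$, a vertex attaining $\varphi^\pm(V_{J'}^\pm)$ either attains $\varphi^\pm(V_J^\pm)$ or lies over $J$. By Lemma~\ref{lem:corner}(c), the hull functions therefore have $O(n)$ pieces per level. They and the intervals $I(J')$ can be computed from the top down in $\tO(n)$ time.

Part (a) is immediate. For (b), the vertex nodes of one level have interior-disjoint intervals. So $O(1)$ of them have width at least $\lambda$ and a cell meeting the set. The $O(\log n)$ such nodes have $O(\log n)$ children, and the same argument applies below each edge root among these. Part (c) holds since the subtrees on one level are disjoint. For (d), take the options with $U=\emptyset$ or with edge roots at the vertex nodes in the subtree of $u$. Cut each at the breakpoints of its at most two hull functions. If $u$ is an edge node, cut $B(u)$ in the same way.
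\end{proof}

\section{The number of states in a simultaneous search}\label{sec:search}
We reduce the test $\bigcap_iF_i\neq\emptyset$ to $\tO(n^{3/2})$ queries about single nodes. The counting is done in Section~\ref{sec:triples} and applied in Sections~\ref{sec:states} and~\ref{sec:queries}.

\subsection{The number of balanced triples}\label{sec:triples}
A set of nodes is \emph{balanced} if their cells have a common point and $\max_u\ell(u)\le\min_u\ell^+(u)$. By~\eqref{eq:lin} and Lemma~\ref{lem:tree}(a), any $\xi,\xi'\in B(u)$ satisfy
\begin{equation}\label{eq:tube}
\dist(\xi-\xi',\Lambda_{a(u)})\le O(\ell(u))+O(\eta)\,|\xi-\xi'|.
\end{equation}

\begin{lemma}\label{lem:pair}
If $u$ and $u'$ have different axes, then $B(u)\cap B(u')$ has diameter $O(\ell(u)+\ell(u'))$, and $O(\log^2n)$ balanced triples contain both nodes.
\end{lemma}
\begin{proof}
The length of a vector is at most a constant times the sum of its distances from the two axes. Apply~\eqref{eq:tube}, with $\eta$ small, and then Lemma~\ref{lem:tree}(b).
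\end{proof}

The next lemma is the main estimate. After projecting along one axis, tubes of the other two families become transversal curves. A projected cell that meets two such curves must be near their crossing, relative to its own size. Many cells of rapidly decreasing sizes can do so. We cut each cell into sectors so that, for all but a few cells, the two curves pass through different sectors.

\begin{lemma}\label{lem:LW}
Let $a_1,a_2,a_3$ be elements whose axes span $\R^3$, and let $N_j$ be a set of nodes with element $a_j$. The number of balanced triples in $N_1\times N_2\times N_3$ is $\tO\big(\sqrt{|N_1||N_2||N_3|}\big)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to bound the number $T$ of triples whose third node is widest. We may assume that all cells are nonempty. Let $\pi=\pi_{a_3}$. The images $L_j=A_{a_3}(\Lambda_{a_j})$, $j=1,2$, are lines at an angle $\vartheta>0$ that depends only on $P$. By~\eqref{eq:lin} and~\eqref{eq:tube}, for $u_j\in N_j$ and $\xi,\xi'\in B(u_j)$,
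\begin{equation}\label{eq:proj}
\begin{aligned}
|\xi-\xi'|&\le O\big(|\pi\xi-\pi\xi'|+\ell(u_j)\big),\\
\dist(\pi\xi-\pi\xi',L_j)&\le O(\ell(u_j))+O(\eta)\,|\pi\xi-\pi\xi'|.
\end{aligned}
\end{equation}
Let $D(p,r)$ denote the closed disk with center $p$ and radius $r$. We use a small constant $\kappa$, a large constant $C_0$, and a constant $C_1$ chosen after them.

For each $u\in N_3$ pick a point $p_u\in\pi(B(u))$, and let $Y$ be the multiset of these points. Let $c_u$ be a coordinatewise median of $Y\cap D(p_u,C_1\ell(u))$. Divide the plane into $O(1)$ sectors with apex $c_u$ and angle at most $\vartheta/4$. For each triple fix a common point $\xi$ of its cells. The \emph{class} of the triple consists of its third node $u$ and the sector at $c_u$ containing $\pi\xi$.

There are $O(|N_3|)$ classes. By the Cauchy--Schwarz inequality, $\Omega(T^2/|N_3|)$ ordered pairs of triples $(u_1,u_2',u)$, $(u_1',u_2,u)$ share a class. By Lemma~\ref{lem:pair}, the nodes $u_1,u_2,u$ determine such a pair up to $\tO(1)$ choices. It remains to show that $\tO(1)$ nodes $u$ occur with any given $u_1,u_2$. This yields $T^2/|N_3|=\tO(|N_1||N_2|)$.

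Fix $u_1,u_2$, and choose $\zeta_j\in B(u_j)$ minimizing $|\pi\zeta_1-\pi\zeta_2|$. Put
\[
g=\pi\zeta_1,\qquad \mu=\ell(u_1)+\ell(u_2)+|\pi\zeta_1-\pi\zeta_2|.
\]
Let $u$ occur with $u_1,u_2$. Then $\ell(u_1),\ell(u_2)\le\ell(u)\le\ell^+(u)$, and there are points $y_j\in\pi(B(u_j)\cap B(u))$, $j=1,2$, in one sector at $c_u$. Since $|y_1-y_2|=O(\ell(u))$, we have $\mu=O(\ell(u))$. By~\eqref{eq:proj},
\begin{equation}\label{eq:cone}
\dist(y_j-g,L_j)\le O(\mu)+O(\eta)\,|y_j-g|.
\end{equation}
So each $y_j-g$ is within $O(\ell(u))+O(\eta)|y_j-g|$ of both lines, which forces $|y_j-g|=O(\ell(u))$. Define
\[
\rho(u)=\max\big\{C_0\mu,\ \min(|y_1-g|,|y_2-g|)\big\}.
\]
Both $\rho(u)$ and $|p_u-g|$ are $O(\ell(u))$. We can therefore choose $C_1$, independently of the nodes, so that
\[
D(g,\kappa\rho(u))\subseteq D(p_u,C_1\ell(u))\subseteq D(g,2C_1\ell(u)).
\]
Call $[\kappa\rho(u),2C_1\ell(u)]$ the \emph{range} of $u$. By~\eqref{eq:proj}, $B(u)$ has a point within $O(\rho(u))$ of $\zeta_1$ or $\zeta_2$. If $r$ lies in the range of $u$, this distance is $O(r)$ and $\ell^+(u)=\Omega(r)$. By Lemma~\ref{lem:tree}(b), each $r$ lies in $O(\log^2n)$ ranges.

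Consider the following $O(\log n)$ \emph{special} radii: $\kappa C_0\mu$, and for each integer $j\ge0$ with $2^j\le|Y|$, the least $r$ with $|Y\cap D(g,r)|\ge2^j$. We claim that every range contains a special radius. This bounds the number of nodes $u$ by $O(\log^3n)$.

Suppose the range of $u$ contains none. Then $|y_j-g|\ge\rho(u)>C_0\mu$ for $j=1,2$. Also $D(g,\kappa\rho(u))$ contains more than half of the nonempty multiset $Y\cap D(g,2C_1\ell(u))$. So it contains more than half of the points that define $c_u$, and $|c_u-g|\le\sqrt2\kappa\rho(u)$. Now~\eqref{eq:cone} gives
\[
\dist(y_j-c_u,L_j)\le O(1/C_0+\eta+\kappa)\,|y_j-c_u|.
\]
For suitable constants, the nonzero vector $y_j-c_u$ makes an angle less than $\vartheta/4$ with $L_j$. Then $y_1$ and $y_2$ lie in different sectors, a contradiction.
\end{proof}

For shapes such as the square we also need the second coplanar case of Lemma~\ref{lem:axes}. Call a balanced triple \emph{admissible} if its axes span $\R^3$, or if it consists of two vertex nodes and an edge node from three different trees.

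\begin{lemma}\label{lem:adm}
The number of admissible triples $(u_1,u_2,u_3)$ with $w(u_j)\ge w_j$ for all $j$ is $\tO\big(n^{3/2}/\sqrt{w_1w_2w_3}\big)$.
\end{lemma}
\begin{proof}
For spanning axes, combine Lemmas~\ref{lem:LW} and~\ref{lem:tree}(c). Otherwise, renumber so that $u_1,u_2$ are vertex nodes of $v_1,v_2$, and $u_3\in\mathcal T_3$ is an edge node whose edge $e$ is perpendicular to $v_1v_2$.

Let $\hat u_3$ be the lowest vertex node above $u_3$. For $j=1,2$ we have $\ell(u_j)\le\ell^+(u_3)\le\ell(\hat u_3)$. Let $\hat u_j$ be the highest ancestor of $u_j$, possibly $u_j$ itself, of width at most $\ell(\hat u_3)$. Then $(\hat u_1,\hat u_2,\hat u_3)$ is a balanced triple of vertex nodes. By the first case, $\tO(n^{3/2}/\sqrt{W_1W_2w_3})$ such triples have $W_j\le w(\hat u_j)<2W_j$ for $j=1,2$.

We show below that, once $\hat u_3$ is fixed, each choice of $u_1$ or of $u_2$ extends to $\tO(1)$ triples $(u_1,u_2,u_3)$. There are $\tO(W_j/w_j)$ choices of $u_j$ below $\hat u_j$. So each triple of ancestors accounts for
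\[
\tO\big(\min(W_1/w_1,W_2/w_2)\big)=\tO\big(\sqrt{W_1W_2/(w_1w_2)}\big)
\]
triples. Summing over powers of two $W_1,W_2$ proves the lemma.

In the frame of $e$, the line $v_1v_2$ is $x=x_0$. By convexity it meets the boundary of $P$ only in $v_1$, $v_2$ and possibly the edge between them. So it misses the half-edge of $e$ at $v_3$. Fix one of the $O(1)$ edge roots that are children of $\hat u_3$. For the vertices $q$ defining its function $h$, the numbers $q_x-x_0$ have one sign and absolute value at least a constant $c>0$.

The pieces of $h$ have slopes $-q_x$. A point of $\Delta(I)$ is joined to both ends of the chord by segments whose slopes lie between the extreme slopes of $h$. Hence placements in the cells of two different nodes on one level below the edge root satisfy
\[
|(b-b')+x_0(s-s')|\ge c\,|s-s'|.
\]
On the other hand, $b=z_y-sz_x+\delta d\sqrt{1+s^2}$, where $z=\pi_{v_j}(\xi)$ and $d$ is the distance from $v_j$ to the line of $e$. Since $z_x=x_0+O(\eta)$, two placements in $B(u_j)$ satisfy
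\[
|(b-b')+x_0(s-s')|\le O(\ell(u_j))+O(\eta)\,|s-s'|.
\]
So the nodes of one level whose cells meet $B(u_j)$ have intervals within distance $O(\ell(u_j))$ of each other. Only $O(1)$ of them have a parent of width at least $\ell(u_j)$. This leaves $O(\log n)$ choices of $u_3$, and Lemma~\ref{lem:pair} bounds the choices of the remaining node.
\end{proof}

\subsection{The number of terminal states}\label{sec:states}
A \emph{state} is a pair $(K,U)$ of a nonempty cell and a set of nodes. It represents the set $K\cap\bigcap_{u\in U}F(u)$. The initial state consists of $\Omega$ and the $k$ roots. To \emph{expand} $u\in U$, we replace the state by the states $(K\cap K',(U\setminus\{u\})\cup U')$, one for each option $(K',U')$ of $u$ with $K\cap K'\ne\emptyset$. By~\eqref{eq:options}, the union of the represented sets remains $\bigcap_iF_i$.

Each tree contributes to $U$ either one vertex node or at most two edge nodes. So a state follows at most $2k$ downward paths, and is determined by the last option taken on each. The set $K$ is the intersection of the cells of these options. In particular $K$ is a cell, and $K\subseteq B(u)$ for all $u\in U$.

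A state is \emph{active} if $U$ contains a vertex node and has at least three different axes. Otherwise it is \emph{terminal}. To \emph{process} an active state, let $\lambda$ be the largest width in $U$, and keep expanding nodes of width at least $\lambda$, including new ones, until none remains. The resulting states are its \emph{successors}. Our search processes the initial state and, recursively, all active successors. Below we count only the initial state and the successors.

The thresholds $\lambda$ decrease along the search. So if a state was produced with threshold $\lambda$, its nodes have width less than $\lambda$, and every node expanded on the way to it has width at least $\lambda$. In particular, $U$ is balanced.

\begin{lemma}\label{lem:few}
Two nodes with different axes lie together in $\tO(1)$ states. Processing an active state takes $\tO(1)$ time.
\end{lemma}
\begin{proof}
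Let $u,u'$ be the nodes and $\mu$ the larger width. Consider a node expanded on the way to a state containing both, or while that state is processed. This node and its ancestors have width at least $\mu$, and its cell meets $B(u)\cap B(u')$. By Lemmas~\ref{lem:pair} and~\ref{lem:tree}(b), there are $O(\log^2n)$ such nodes in all. They give $O(\log^{4k}n)$ choices for the last options. Since every active state contains two nodes with different axes, both claims follow.
\end{proof}

The \emph{weight of an axis} in a state $\sigma$ is the largest weight of a node of $\sigma$ with that axis. Let $M(\sigma)$ and $m(\sigma)$ be the weights of the heaviest and the second heaviest axis, with value $1$ if there is no such axis.

\begin{lemma}\label{lem:terminal}
For $m,W\ge1$, there are $\tO(n^{3/2}/m)$ states with $m(\sigma)\ge m$, and $\tO(n^2/(Wm))$ terminal states with $m(\sigma)\ge m$ and $M(\sigma)\ge W$. The search takes $\tO(n^{3/2})$ time.
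\end{lemma}
\begin{proof}
In an active state, any two nodes with different axes extend to an admissible triple. This is clear if the axes of the state span $\R^3$. Otherwise, by Lemma~\ref{lem:axes}, they are the axes of two vertices and of one edge direction. The edge nodes then lie in trees other than those of the two vertex nodes. By Lemmas~\ref{lem:adm} and~\ref{lem:few}, $\tO(n^{3/2}/m)$ active states have $m(\sigma)\ge m$. Taking $m=1$ bounds the time and the total number of states.

Now let a terminal state have nodes $u,u'$ of weight at least $m$ with different axes. Let $\hat u,\hat u'$ be the nodes of its predecessor from which they descend, possibly $u,u'$ themselves. If $\hat u,\hat u'$ have different axes, the predecessor is one of the active states just counted. Otherwise $\hat u=\hat u'$ is a vertex node, because the descendants of an edge node share its axis. Then $u,u'$ belong to the two edges at that vertex, and $\ell(\hat u)$ is the threshold of the predecessor. So $(u,u',\hat u)$ is balanced and its axes span $\R^3$. Lemmas~\ref{lem:adm} and~\ref{lem:few} apply again.

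For the second bound, there are $\tO((n/W)(n/m))$ pairs of nodes of weights at least $W$ and $m$, and we apply Lemma~\ref{lem:few}. If the state has fewer than two axes, then $m=1$, and we take the pair from its predecessor.
\end{proof}

\subsection{The number of queries}\label{sec:queries}
A \emph{query} $(K,u)$ asks whether the cell $K$ meets $F(u)$. A state with $U=\emptyset$ already shows that $\bigcap_iF_i\neq\emptyset$, so we assume there is none.

\begin{lemma}\label{lem:queries}
In $\tO(n^{3/2})$ time we can construct a set of queries such that $\bigcap_iF_i$ is the union of their sets $K\cap F(u)$. For every $W\ge1$, the number of queries with $w(u)\ge W$ is $\tO(\min\{n^{3/2},n^2/W\})$.
\end{lemma}
\begin{proof}
Let $\sigma=(K,U)$ be terminal. We first cut $K$ into $O(1)$ cells so that, in each, one node per axis suffices. This takes $\tO(1)$ time by binary searches.

An edge has at most two nodes in $U$, one from each endpoint. The points defining their functions $h_1,h_2$ are separated by the bisector of the edge, so $h_1-h_2$ is monotone. We cut at a value of $s$ where it changes sign, if there is one. On each side one of the two nodes is redundant.

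Next suppose that two parallel edges $e,e'$ each have a node, with conditions $b\le h(s)$ and $b'\le h'(s)$. Since $b+b'=\delta(d_e+d_{e'})\sqrt{1+s^2}$, these say that
\[
g(s)\le b\le h(s),\qquad g(s)=\delta(d_e+d_{e'})\sqrt{1+s^2}-h'(s),
\]
where $g$ is convex and $h$ is concave. Let $s_0<\dots<s_r$ be the ends of the common interval and the breakpoints of $h$ in it. If $r\le1$, the condition $b\le h(s)$ is a single constraint. Otherwise, the $s_j$ with $g(s_j)\le h(s_j)$ are consecutive, say $s_p,\dots,s_q$. If there are none, let $s_p=s_q$ maximize $h-g$ among the $s_j$.

By concavity of $h-g$, every solution has $s$ in $[s_p,s_q]$ or in one of the two adjacent pieces of $h$. On each adjacent piece, $b\le h(s)$ is a single constraint. If $[s_p,s_q]$ carries solutions, the chord of $h$ over it lies between $g$ and $h$. Above the chord the node of $e'$ is redundant, and below it the node of $e$ is. The parameters of all the new constraints are determined by $h$ and the $s_j$, and do not involve $\delta$.

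Now each axis has one node. Let $u$ be the node on the heaviest axis of $\sigma$. If it is the only node, we have a query. If there is one other node $u'$, we intersect $K$ with each cell of $F(u')$, using Lemma~\ref{lem:tree}(d). If there are more, all are edge nodes, because $\sigma$ is terminal. We then cut at all breakpoints of the nodes other than $u$, which turns each of them into one constraint. In every case we get $O(m(\sigma))$ queries, with $w(u)\le M(\sigma)$. Summing the bounds of Lemma~\ref{lem:terminal} over powers of two $m$ completes the proof.
\end{proof}

\section{The time for answering the queries}
For each node $u$ we must decide whether one of its query cells meets one of the $O(w(u))$ cells of $F(u)$.

\subsection{Predicates on four constraints}
\begin{lemma}\label{lem:four}
For constraints of given types, nonemptiness of a cell is a Boolean function of the signs of $O(1)$ polynomials of constant degree. Each polynomial involves only $\delta$ and the parameters of at most four constraints.
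\end{lemma}
\begin{proof}
Every constraint is a linear inequality in $t$ whose coefficients are rational in $\tau=\tan(\theta/2)$. Suppose the cell is nonempty. A nonempty slice with fixed $\tau$ is a bounded convex polygon, possibly degenerate. It has a vertex at which two constraints $c_1,c_2$ with nonparallel boundary lines are tight. The intersection point of these lines is a rational function $t(\tau)$.

Decrease $\tau$ for as long as $(t(\tau),\tau)$ stays in the cell. The cell is compact, so we meet no pole, and we stop at a point of the cell. Some constraint $c_3$ is tight there without being tight along the whole curve. A triple $c_1,c_2,c_3$ defines $O(1)$ such candidate points, which we order by $\tau$.

So the cell is nonempty exactly when there are $c_1,c_2,c_3$ and $j$ such that, for every constraint $c_4$, the $j$th candidate exists and satisfies $c_4$. The last statement is a first-order formula of constant size in $\delta$ and the parameters of $c_1,\dots,c_4$. Quantifier elimination gives the polynomials.
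\end{proof}

For the intersection of two cells, the at most eight parameters of a polynomial are shared between the cells. Define
\[
\Psi(p,q)=\max\big\{p,\ p^{10/11}q^{6/11},\ p^{4/5}q^{4/5},\ p^{6/11}q^{10/11},\ q\big\}.
\]
As $p$ decreases, the five terms attain the maximum in this order. The transitions are at $p=q^6$, $q^{7/3}$, $q^{3/7}$ and $q^{1/6}$.

\begin{lemma}\label{lem:range}
Let $X$ and $Y$ be lists of $p$ and $q$ vectors of constant length. Let $f_1,\dots,f_\nu$ be a constant number of polynomials of constant degree on pairs of vectors. Suppose each reads at most $d$ coordinates of the first vector and $8-d$ of the second, for some $d\in\{0,2,4,6,8\}$ depending on the polynomial. In $O(\Psi(p,q)(pq)^\eps)$ expected time we can decide whether some pair in $X\times Y$ gives the polynomials prescribed signs.
\end{lemma}
\begin{proof}
We use induction on $\nu$, the case $\nu=0$ being trivial. If $f_\nu$ reads only one side, we filter that side. By symmetry we may thus assume that it reads $(4,4)$ or $(6,2)$ coordinates.

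Vectors of one list that agree in the coordinates read by $f_\nu$ form a \emph{bundle}. By passing once to $O(\log^2(pq))$ subproblems and duplicating vectors, we may assume that all bundles on one side have equal size. We treat bundles as points and never split them. Let $r$ be a large constant, and let $n_0$ be large in terms of $r$. If one side has at most $n_0$ bundles, then for each of them we filter the other side by the sign of $f_\nu$ and use the induction hypothesis.

Otherwise we \emph{partition} one side. We describe this for $X$, of which $f_\nu$ reads $d$ coordinates. Apply Lemma~\ref{lem:MP} to the bundles of $X$ in $\R^d$, and treat the exceptional bundles as above. For each part, collect the $y\in Y$ for which $f_\nu(\cdot,y)$ has the prescribed sign throughout $\Sigma_{ij}$, and use the induction hypothesis.

Since $\Sigma_{ij}$ is connected, it remains to handle the $y$ for which the zero set of $f_\nu(\cdot,y)$ crosses it. For each $i$, merge the parts $X_{ij}$ into $O(r_i)$ groups of at most $2p/r_i$ vectors. Each $y$ is needed by $O(r_i^{1-1/d})$ groups. Cutting the resulting lists gives $O(r_i)$ subproblems of size at most $(2p/r_i,\,q/r_i^{1/d})$. The expected time thus satisfies
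\[
T_\nu(p,q)\le\sum_{i=1}^dO(r_i)\,T_\nu\big(2p/r_i,\,q/r_i^{1/d}\big)+O_r\big(T_{\nu-1}(p,q)+p+q\big).
\]
Suppose that, at the size of each subproblem, $\Psi$ is attained by a term $p^\alpha q^\beta$ with $\alpha+\beta/d\ge1$. Then $r_i\Psi(2p/r_i,q/r_i^{1/d})\le2\Psi(p,q)$. The factor $(pq)^\eps$ shrinks by a factor of at least $(r/2)^\eps$, which absorbs the constants for large $r$. So the bound follows by induction on the size. When $Y$ is partitioned in dimension $d'$, the corresponding condition is $\beta+\alpha/d'\ge1$.

We choose the side as follows. The sizes change by at most a factor $r^c$, and $p,q>n_0$, so only the listed terms can attain $\Psi$ in the subproblems.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
coordinates & sizes & partition & terms of $\Psi$ & they satisfy\\\hline
$(4,4)$ & $p\ge q$ & $X$ & first three & $\alpha+\beta/4\ge1$\\
$(4,4)$ & $p<q$ & $Y$ & last three & $\beta+\alpha/4\ge1$\\
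$(6,2)$ & $p\ge q^4$ & $X$ & first two & $\alpha+\beta/6\ge1$\\
$(6,2)$ & $p<q^4$ & $Y$ & last four & $\beta+\alpha/2\ge1$\\\hline
\end{tabular}
\end{center}
The required condition holds in every row.
\end{proof}

\subsection{Finding the largest copy}
\begin{lemma}\label{lem:decide}
For a local instance of size $n$ and a given $\delta$, we can decide whether $\bigcap_iF_i\ne\emptyset$, and if so find a placement in it, in $O(n^{17/10+\eps})$ expected time.
\end{lemma}
\begin{proof}
Construct the queries of Lemma~\ref{lem:queries}, and let $p_u$ be the number of queries to the node $u$. Group the cells by the types of their constraints. By Lemmas~\ref{lem:four} and~\ref{lem:range}, we can find a positive query to $u$, if there is one, in $O(\Psi(p_u,w(u))\,n^\eps)$ expected time.

There are $\tO(n/W)$ nodes with $W\le w(u)<2W$. By concavity, a term $p^\alpha q^\beta$ of $\Psi$ contributes over these nodes
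\[
\tO\Big((n/W)^{1-\alpha}\,\min\{n^{3/2},n^2/W\}^{\alpha}\,W^\beta\Big).
\]
As $\alpha+\beta\ge1$ and $\beta\le1$, this is largest at $W=\sqrt n$, where it is $\tO(n^{1/2+\alpha+\beta/2})$. The five terms give the exponents $3/2$, $37/22$, $17/10$, $3/2$ and $1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a fixed convex polygon and $\eps>0$. Given a polygonal domain $Q$ of size $n$, a largest similar copy of $P$ in $Q$ can be found in $O(n^{17/10+\eps})$ expected time.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:decide} we can decide within this bound whether $\delta\le\delta^*$. We apply parametric search~\cite{Meg}.

The procedure uses $\delta$ only to test signs of polynomials of constant degree whose coefficients do not depend on $\delta$. In particular, the polynomial partitions are computed from the parameters of constraints alone. The tests can be arranged in $\tO(1)$ stages of mutually independent tests. Indeed, a path of the search has $O(\log n)$ expansions, the binary searches of Lemma~\ref{lem:queries} have $\tO(1)$ steps, and the recursion of Lemma~\ref{lem:range} has depth $O(\log n)$.

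We simulate the procedure for all $\delta$ in an open interval $(\delta^-,\delta^+)$ with $\delta^-\le\delta^*<\delta^+$, initially $(1,1+\eta)$. At each stage we sort the roots of the tested polynomials. With $O(\log n)$ calls of the decision procedure we shrink the interval until it contains no root. At the end, the answer is the same throughout the interval. It is negative just below $\delta^+$, so $\delta^*=\delta^-$. A final call returns the copy.
\end{proof}

\subsection{Nonconvex shapes}\label{sec:nonconvex}
A simple polygon is in \emph{general position} if no three vertices are collinear, no two edges are parallel, and no line through two vertices is perpendicular to an edge.

\begin{theorem}\label{thm:nonconvex}
Let $P$ be a fixed simple polygon in general position and $\eps>0$. Whether a polygonal domain of size $n$ contains a congruent copy of $P$ can be decided in $O(n^{17/10+\eps})$ expected time.
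\end{theorem}
\begin{proof}
Normalize $P$ as before, scale $Q$ with it, and let $\delta=1$. We use the following observation. If a segment meets the interior of the convex hull of a copy and has no endpoint there, then it meets the interior of the copy. This holds because that interior is connected and has points on both sides of the segment's line.

By Theorem~\ref{thm:main} we test whether the convex hull of $P$ fits, and if so we are done. Otherwise, by the observation, every feasible copy has a vertex of $S$ in its convex hull. So the grid points of Lemma~\ref{lem:local} suffice. The sets $S(o)$ suffice as well, since the segment $e'$ in that proof meets the interior of the convex hull and has no endpoint there. The ring around the boundary of $P$ is cut into corners as before.

At a convex vertex we build the same tree. At a reflex vertex $v_i$ the exterior angle is convex. So $S_i$ misses the interior of the copy exactly when all its vertices lie on the outer side of the lines of both incident edges. For each of the two edges, only the vertices within $O(\eta)$ of its half-edge can violate this. We give the root of $\mathcal T_i$ a single option, with two edge roots for these conditions.

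The rest of the proof of Lemma~\ref{lem:decide} uses convexity only for a line $v_1v_2$ perpendicular to an edge (Lemma~\ref{lem:adm}) and for parallel edges (Lemma~\ref{lem:queries}). Neither occurs here.
\end{proof}

\section{The hardness of placing triangles and thin rectangles}
A graph with $m$ edges has $O(m^{3/2})$ triangles, which is the discrete form of the estimate in Section~\ref{sec:triples}. We now show that triangle problems in graphs are special cases of polygon placement.

\begin{theorem}\label{thm:hard}
Given a graph with $m$ edges and integer weights in $[0,W]$, one can construct in $O(m\log m)$ time a star-shaped polygon $Q$ with $O(m)$ vertices with the following property. The side length of a largest equilateral triangle in $Q$ determines whether the graph has a triangle and, if so, the minimum weight $w^*$ of a triangle.
\end{theorem}
\begin{proof}
Taking three copies of the vertex set, we make the graph tripartite with parts $X_1,X_2,X_3$. Indices are taken modulo $3$. Label the vertices of each part by distinct strings of $O(\log m)$ bits. Let $c=10(W+1)$ and
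\[
\phi(x)=c\sum_{j\ge0}\mathrm{bit}_j(x)\,100^{3j+i}\qquad(x\in X_i,\ i=1,2,3).
\]
Let $\Phi$ be the maximum of $c$ and all $\phi(x)$, and let $\kappa=1/(C\Phi^2)$ for a large constant $C$.

\emph{Construction.} Let $v_1v_2v_3$ be a unit equilateral triangle centered at the origin, and let $t_i=v_{i+1}-v_i$. For an edge $x'x$ of weight $w$, with $x'\in X_{i-1}$ and $x\in X_i$, give each point $z$ the affine coordinates
\[
a=\phi(x)+(z-v_i)\cdot t_i/\kappa,\qquad b=-\phi(x')-(z-v_i)\cdot t_{i-1}/\kappa .
\]
The \emph{pocket} of the edge is $\{z:a\le3b,\ b\le3a,\ a+b\ge c+w\}$. In a pocket, $a,b>0$. Let $R_i$ be the union of the pockets of the edges between $X_{i-1}$ and $X_i$, and let $Q$ be the interior of $R_1\cap R_2\cap R_3$.

Let $C_i$ be the wedge of the unit triangle at $v_i$, widened on each side by the angle $\psi=\arctan(1/(3\sqrt3))$. Each pocket in $R_i$ is obtained from $C_i$ by a translation of length $O(\kappa\Phi)$ and by cutting off a tip of size $O(\kappa\Phi)$. The pockets are convex and contain the origin in their interiors, so $Q$ is star-shaped. The boundary of $R_i$ is an envelope of $O(m)$ segments and rays with three slopes. It has size $O(m)$, can be computed in $O(m\log m)$ time, and consists of two rays away from $v_i$.

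Triples $(z_1,z_2,z_3)$ that form an equilateral triangle oriented like $v_1v_2v_3$ make up a four-dimensional subspace of $\R^6$. On it the three numbers $(z_{i+1}-z_i)\cdot t_i$ are equal. By comparing dimensions, this equality characterizes the subspace. Write the common value as $1+\kappa\sigma$. If every $z_i$ is within $O(\kappa\Phi)$ of $v_i$, then the triangle is rotated by $O(\kappa\Phi)$. For large $C$, its side length then lies between $1+\kappa\sigma$ and $1+\kappa(\sigma+0.1)$. If $z_i$ has coordinates $(a_i,b_i)$ with respect to an edge $x'_{i-1}x_i$, the equalities read
\begin{equation}\label{eq:d}
d_i:=\phi(x_i)-\phi(x_i')=\sigma+a_i+b_{i+1}\qquad(i=1,2,3).
\end{equation}

\emph{From the graph to the polygon.} Let $x_1x_2x_3$ be a triangle of weight $w^*$, let $w_i$ be the weight of $x_{i-1}x_i$, and put $\sigma=-c-w^*/3$. The equations $a_i+b_i=c+w_i$ and $a_i+b_{i+1}=-\sigma$ have a solution with $a_1=c/2$. All six values are within $2W$ of $c/2$, so they define points $z_i$ in the three pockets. By~\eqref{eq:d} these points form an equilateral triangle. It is rotated by less than $\psi$, so it lies in all three pockets. Its side length is at least $1-\kappa(c+w^*/3)$.

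\emph{From the polygon to the graph.} Consider a feasible equilateral triangle with side length at least $1-\kappa(2c-1)$. The squared norms of its vertices sum to at least its squared side length. The hexagon $C_1\cap C_2\cap C_3$ has the vertices $v_i$, of squared norm $1/3$, and three vertices of smaller norm. So each of its points $z$ satisfies $|z|^2\le1/3-\Omega(\min_i|z-v_i|)$. Since $Q$ lies within $O(\kappa\Phi)$ of the hexagon, we can name the vertices of the triangle so that $z_i$ is within $O(\kappa\Phi)$ of $v_i$. In particular $\sigma\ge-2c$.

Choose a pocket of $R_i$ containing $z_i$. By~\eqref{eq:d}, we have $d_i\ge-2c$, as well as $a_i\le3b_i\le3(d_{i-1}-\sigma)$ and $b_{i+1}\le3a_{i+1}\le3(d_{i+1}-\sigma)$. Therefore
\[
|d_i|\le3|d_{i-1}|+3|d_{i+1}|+11c .
\]
A nonzero $|d_i|/c$ is within one percent of $100^j$ for some $j\ge1$ with $j\equiv i\pmod3$. The largest nonzero $|d_i|$ would thus violate the inequality. So $x_i=x_i'$ for all $i$, and the three edges form a triangle. Summing~\eqref{eq:d} gives $3\sigma=-\sum_i(a_i+b_i)\le-3c-w^*$.

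Hence the largest side length is less than $1-\kappa(2c-1)$ if the graph has no triangle. Otherwise it exceeds $1-\kappa(c+w^*/3)$ by at most $0.1\kappa$, which determines $w^*$.
\end{proof}

An $n^{1+o(1)}$-time algorithm for the equilateral triangle would therefore refute the triangle conjecture~\cite{AV14}. An exponent below $4/3$ would beat the triangle detection algorithm of Alon, Yuster and Zwick~\cite{AYZ} even if matrices could be multiplied in quadratic time. An exponent $3/2-\gamma>1$ would find the minimum weight of a triangle in an $N$-vertex graph in $O(N^{3-2\gamma})$ time. The first truly subcubic bound for that problem appeared only recently, with an exponent above $2.99$~\cite{AV26}.

Finally, a standard construction of Gajentaan and Overmars~\cite{GO} shows why the shape must be fixed. The 4-AP hypothesis states that a nontrivial four-term arithmetic progression in a subset of $\{1,\dots,N\}$ cannot be detected in $O(N^{2-\eps})$ time. Fischer~\cite{Fis} observes that it rules out $O(n^{2-\eps})$ time for the following problem: given $n$ integer points on the lines $y=1,2,3,4$, decide whether a nonhorizontal line contains four of them.

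\begin{proposition}\label{prop:thin}
Under the 4-AP hypothesis, no $O(n^{2-\eps})$-time algorithm decides whether a rectangle given in the input fits in a polygonal domain of size $n$.
\end{proposition}
\begin{proof}
Let the points be $(a,i)$ with $1\le a\le N$, and let $\gamma=1/(50N)$. In the box $[-2\gamma N,3\gamma N]\times[0,5]$, put walls at heights $1,2,3,4$, with a gap of length $\gamma/4$ centered at each $(\gamma a,i)$. The rectangle has sides $4.5$ and $\gamma/8$. It fits along any line through four gap centers at different heights. Conversely, if it fits, its long midline has vertical extent more than $4$, and so passes through a gap in every wall. The corresponding integers satisfy $|a_{i-1}-2a_i+a_{i+1}|\le1/2$ for $i=2,3$, so the four points are collinear.
\end{proof}

\end{document}
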